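# Sweepouts of the three-sphere that cannot be made monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Riemannian metrics on $S^3$ for which every foliation by two-spheres has a leaf whose area exceeds the Simon–Smith width by a definite factor. For tori the factor can be arbitrarily large. Thus the monotonicity theorem for sweepouts of the two-sphere does not extend to dimension three. The metrics are built from links, one of which can be pulled through a sphere with fewer intersection points than its trunk.

## 1 Introduction

For a Riemannian metric $g$ on $S^3$, let $W_0(g)$ be the Simon–Smith width, the infimum of the maximal area of a sweepout by embedded two-spheres. Different spheres of a sweepout may intersect. Our main result says that this freedom is needed.

**Theorem 1.** *For every $c<10/9$ there is a smooth metric $g$ on $S^3$ such that every foliation of $S^3$ by two-spheres has a leaf of area greater than $c\,W_0(g)$. Likewise, every Morse function whose regular levels are unions of two-spheres has a regular level of area greater than $c\,W_0(g)$.*

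Foliations are allowed to degenerate to points or graphs at their ends; precise definitions are in Section 2. The conclusion persists under small changes of $g$, so it also holds for some bumpy metrics. We do not know whether $10/9$ can be replaced by an arbitrarily large number. For the width $W_1(g)$ defined by sweepouts by tori, it can.

**Theorem 2.** *For all $p\ge1$ and $c>0$ there is a smooth metric $g$ on $S^3$ such that every Heegaard foliation of genus at most $p$ has a leaf of area greater than $c\,W_1(g)$. The same holds for the regular levels of every Morse function with at most $p$ critical points of index one.*

All earlier results on this question that we know of for closed manifolds are positive. Answering a question of Freedman, Chambers and Liokumovich [3] replaced a sweepout of a Riemannian two-sphere by one consisting of simple curves, with the same bound on length. Chambers, Chambers, de Mesmay, Ophelders and Rotman [2] showed that the curves can be taken to be the leaves of a foliation. In all dimensions, Chambers and Liokumovich [4] replaced a sweepout by the levels of a Morse function with an arbitrarily small increase of area, but without control of the topology of the levels.

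For the sweepouts of Simon and Smith [5, 12], whose purpose is to control topology, Haslhofer and Ketover [7] proved that $S^3$ has a foliation by spheres realizing the width, provided it contains no stable minimal two-sphere; see also [6]. They point out that min–max arguments give an optimal sweepout but not an optimal foliation, and that their construction of a second minimal sphere requires the latter.

These results leave open whether every Riemannian three-sphere has almost optimal foliations by spheres. Theorem 1 answers this in the negative. It shows that the theorem of [2] fails in dimension three, that the procedure of [4] cannot preserve the genus, and that the hypothesis in [7] cannot be dropped even if an arbitrarily small loss is allowed.

We derive Theorem 1 from the proof of a result on links. The *trunk* of a link $L$, introduced by Ozawa [9], is the least possible maximal number of points in which a level sphere meets $L$, taken over all Morse positions of $L$. If the level spheres are replaced by an arbitrary sweepout by spheres, we obtain a number $\tau_0(L)\le\operatorname{trunk}(L)$, which we call the *threading number*. Such non-monotone sweepouts of links were used by Lunel, de Mesmay and Spreer [8] to bound crossing numbers of diagrams.

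**Theorem 3.** *There is a link $L\subset S^3$ with $\tau_0(L)\le18$ and $\operatorname{trunk}(L)\ge20$.*

The proof runs as follows. The link consists of eight cables. Six of them form a closed necklace, in which one cable is light and five are heavy. The seventh cable ties the necklace to the eighth, a ring encircling the necklace. No sphere separates the necklace from the ring, so some member of the necklace must remain cut until the ring is reached. The cheapest choice is the light cable. But there is an earlier moment at which the sphere is already crowded. A general sweepout swallows the light cable before that moment and cuts it again afterwards. A monotone sweepout cannot do so.

To compare the two kinds of sweepouts we record, for each strand, the interval of levels that cut it. The count uses the three-branch argument from graph searching, which goes back to Parsons [10]. Failures of monotonicity caused by side conditions are known for searching games on graphs and hypergraphs [1, 13], and for contractions of a curve in an annulus [2]. Finally we pass from links to metrics by concentrating all area in long tubes around the strands.

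Section 2 contains definitions and two general lemmas. The link is constructed in Section 3. In Section 4 we bound its threading number, and in Section 5 its trunk. Theorems 1 and 2 are deduced in Section 6 from a proposition on metrics, whose proof occupies Section 7.

Throughout, links, surfaces and isotopies are smooth, and corners are understood to be rounded. We write $U(Y)$ for a small regular neighbourhood of $Y$ in $S^3$.

## 2 Sweepouts and height functions

Regard $S^3$ as the unit sphere in $\mathbb R^4$. For $t\in[-1,1]$ put
$$F^0_t=\{x_4=t\},\qquad F^1_t=\{x_1^2+x_2^2-x_3^2-x_4^2=t\}.$$
For $|t|<1$ these are spheres and tori, respectively.

**Definition 1.** Let $\gamma\in\{0,1\}$. A *sweepout of genus $\gamma$* is a family $F_t=\psi_t(F^\gamma_t)$, where $\psi_t$ is a smooth path of diffeomorphisms of $S^3$ isotopic to the identity. The *width* $W_\gamma(g)$ is the infimum of $\max_t\operatorname{area}_g(F_t)$ over all such sweepouts.

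We only prove upper bounds for $W_\gamma$. They remain true for any definition of width that admits more sweepouts.

**Definition 2.** A *height function* is a continuous function $f\colon S^3\to\mathbb R$ that is smooth and has no critical points outside a finite union $C$ of points and compact smooth arcs, where $f(C)$ is finite. Values outside $f(C)$ are *regular*. We call $f$ *spherical* if every regular level is a disjoint union of two-spheres.

Morse functions are height functions. A *foliation by two-spheres* is given by a height function whose non-empty regular levels are spheres. A *Heegaard foliation* is given by a height function for which $C$ consists of the two spines of a Heegaard splitting, these are the extreme levels, and all other levels are Heegaard surfaces.

The components of a link $L$ are called *strands*. We fix disjoint tubular neighbourhoods of the strands, with coordinates $(y,\theta)$, where $y$ lies in a disc in $\mathbb R^2$ and $\theta\in\mathbb R/\mathbb Z$. The strand $x$ is given by $y=0$. Fixing another value of $y$ gives a *parallel* $x^y$ of $x$. Replacing each strand by a parallel does not change the isotopy class of $L$.

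For a closed surface $F$, let $\|F\|_x$ be the number of points of $F\cap x$, counted with multiplicity, and put $\|F\|=\sum_x\|F\|_x$. A simple tangency counts twice. So in an isotopy in general position, the value of $\|F\|$ at a tangency is the larger of the two neighbouring values.

**Definition 3.** The *threading number* $\tau_\gamma(L)$ is the minimum of $\max_{|t|<1}\|F_t\|$ over all sweepouts of genus $\gamma$ whose ends $F_{\pm1}$ miss $L$.

To prove $\tau_\gamma(L)\le k$ it suffices to give an isotopy of an unknotted ball or solid torus $V$ such that $V$ misses $L$ at the start, contains $L$ in its interior at the end, and satisfies $\|\partial V\|\le k$ throughout. Indeed, isotopy extension turns this into a sweepout. For the same reason we may move $L$ as well as $V$.

**Lemma 1.** *Give each strand $x$ a positive integer weight $w(x)$. Let $F_t$ be an isotopy of a closed surface, over a compact interval, with $\sum_xw(x)\|F_t\|_x\le k$ for all $t$. Then there is $\delta>0$ with the following property. If each strand $x$ is replaced by $w(x)$ parallels with $|y|\le\delta$, the resulting link satisfies $\|F_t\|\le k$ for all $t$.*

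*Proof.* Fix $t_0$. Near a point of $F_{t_0}\cap x$ of multiplicity $m$, a defining function of $F_{t_0}$ has non-zero $m$-th derivative along $x$. This remains true for $F_t$ and $x^y$ if $t$ is close to $t_0$ and $y$ is small. By Rolle's theorem, $F_t\cap x^y$ has at most $m$ points there, counted with multiplicity. No intersections appear elsewhere. Thus $\|F_t\|_{x^y}\le\|F_{t_0}\|_x$, and the lemma follows by compactness. ∎

**Lemma 2.** *Let $U_1,U_2\subset S^3$ be disjoint balls whose boundaries are transversal to $L$. Let $\alpha,\beta$ be arcs that join them in their complement and miss $L$. Then the balls $U_1\cup U(\alpha)\cup U_2$ and $U_1\cup U(\beta)\cup U_2$ are isotopic through balls $V$ with*
$$\|\partial V\|\le\|\partial U_1\|+\|\partial U_2\|+2.$$

*Proof.* The region between $U_1$ and $U_2$ is $S^2\times[0,1]$. By the light bulb trick [11], $\alpha$ is isotopic to $\beta$ through arcs joining its two boundary spheres. In general position the endpoints of the moving arc miss $L$, and the arc crosses $L$ finitely often, at one point at a time and without being tangent to it. A sufficiently thin tube around the arc then meets $L$ in at most two points at any time. ∎

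## 3 A necklace and a ring

Two discs in $S^3$ *clasp* if they intersect transversally in a single arc, with one end on the boundary of each. Their boundaries then have linking number $\pm1$.

**Construction 1.** Let $\Theta$ be a graph in a standard two-sphere in $S^3$, consisting of a circle $\Gamma$ and a chord from a point $z\in\Gamma$ to a point $m\in\Gamma$. Close to $\Theta$ we place eight discs $\Delta_X$, with boundaries
$$X=H,\ A_1,\ B_1,\ Z,\ B_2,\ A_2,\ Q,\ O.$$

1. The discs of $H,A_1,B_1,Z,B_2,A_2$ are long and narrow and follow $\Gamma$ in this cyclic order. Each clasps the next. The point $z$ lies in $\Delta_Z$, and $m$ lies in $\Delta_H$.
2. The disc $\Delta_O$ is small and transversal to $\Gamma$ at $m$. It meets $\Delta_H$ in an arc $\rho$ that runs across $\Delta_H$, between its two clasps, and lies in the interior of $\Delta_O$.
3. The disc $\Delta_Q$ follows the chord. It clasps $\Delta_Z$ at one end and $\Delta_O$ at the other.

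There are no other intersections and no triple points. The discs are placed so that their union $K$ has a regular neighbourhood of $\Theta$ as its regular neighbourhood. Let $L_0$ be the link formed by the eight boundaries.

The eight clasps are the edges of the following graph.

```
        A1 ---- B1
       /          \
      H            Z ---- Q ---- O
       \          /
        A2 ---- B2
```

In addition $O$ encircles the chain at $H$, although $O$ misses $\Delta_H$.

**Construction 2.** Give $H$ the weight $1$, give $O$ the weight $4$, and give the other six components the weight $3$. Replace each component $X$ of $L_0$ by $w(X)$ close parallels, with respect to the framing $+1$. This is the link $L$. The parallels of $X$ form the *cable* $X$.

Thus $L$ has $23$ strands. Two strands have non-zero linking number if they belong to the same cable or to two cables whose discs clasp. A *necklace* is a choice of one strand from each of the cables $H,A_1,B_1,Z,B_2,A_2$.

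**Lemma 3.** *No sphere has a necklace on one side and a strand of $O$ on the other.*

*Proof.* It suffices to prove this for $L_0$. The curve $O$ is unknotted, so the infinite cyclic cover of $S^3\setminus O$ is $\mathbb R^3$. The six discs of the necklace miss $O$, and $\Gamma$ links $O$ once. Hence their preimage is an infinite chain of discs, each clasping the next.

Suppose that the necklace lies in a ball missing $O$. The preimage of this ball is a disjoint union of balls, each containing exactly six lifted circles. Consecutive circles of the chain have linking number $\pm1$, so they lie in the same ball. Thus one ball contains infinitely many of them, a contradiction. ∎

## 4 A sweepout that turns back

**Proposition 1.** $\tau_0(L)\le18$.

*Proof.* Except in Step 3 we work with $L_0$ and count intersection points with their weights. By Lemma 1, these counts bound the number of intersections with $L$ if the cables are thin enough.

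Most of the isotopy consists of one kind of move. Suppose that the present ball is $U(Y)$ with $Y\subset K$. Suppose also that $Y\cap\Delta_X$ is a point or an arc whose intersection with $X$ is non-empty and connected. Then the part of $\Delta_X$ outside $U(Y)$ is a disc, bounded by an arc of $X$ and an arc in $\partial U(Y)$. Pushing the sphere across this disc is an isotopy from $U(Y)$ to $U(Y\cup\Delta_X)$. We say that it *absorbs* $X$.

During this move the sphere meets $X$ in two points, which disappear at the end. It gains two intersection points whenever it passes a point where another component pierces $\Delta_X$. No other intersections appear.

*Step 1.* Start with a small ball missing $L_0$, and move it until it is a neighbourhood of a point of $A_1$. Absorb $A_1,B_1,H,A_2$ in this order. The table lists the components that meet the sphere just before each move ends. Each of them meets it in two points.

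| absorbed | components met | weighted count |
|---|---|---|
| $A_1$ | $A_1,B_1,H$ | $6+6+2=14$ |
| $B_1$ | $B_1,Z,H$ | $6+6+2=14$ |
| $H$ | $H,Z,A_2$ | $2+6+6=14$ |
| $A_2$ | $A_2,Z,B_2$ | $6+6+6=18$ |

The ball is now $U(Y)$ with $Y=\Delta_{B_1}\cup\Delta_{A_1}\cup\Delta_H\cup\Delta_{A_2}$. Its boundary meets only $Z$ and $B_2$, with count $12$.

*Step 2.* Now the sphere turns back. The disc $\Delta_O\cap U(Y)$ cuts $U(Y)$ in two and meets $L_0$ in the two ends of $\rho$. Consider a slab in $U(Y)$ around this disc. Remove the whole slab from the ball, except for a thin tube along its rim. The removed part is a ball that meets $\partial U(Y)$ in a disc, so the removal is an isotopy. It creates four intersection points with $H$, and the count rises to $16$.

Let $Y_1$ and $Y_2$ be the two parts of $Y$ outside the slab, where $Y_i$ contains $\Delta_{A_i}$. Both miss $\Delta_O$. The ball now consists of $U(Y_1)$, $U(Y_2)$ and the tube.

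Let $\zeta$ be an arc of $Z$ from the point where $Z$ pierces $\Delta_{B_1}$ to the point where it pierces $\Delta_{B_2}$. Extend $U(Y_1)$ by a finger along $\zeta$. This does not change the count.

*Step 3.* Let $\beta$ be an arc in the interior of $\Delta_{B_2}$ from the point where $A_2$ pierces this disc to the point where $Z$ pierces it. Choose $\beta$ to meet the two clasp arcs only in its endpoints. Apply Lemma 2 to the link $L$ and the balls $U(Y_1\cup\zeta)$ and $U(Y_2)$, and move the tube until it runs along $\beta$. During this isotopy the sphere meets $L$ in at most $16+2=18$ points. Afterwards the ball is $U(Y_1\cup\zeta\cup\beta\cup Y_2)$, and the count is again $16$.

*Step 4.* Absorb $B_2,Z,Q,O$ in this order. Each move is possible:

- $\Delta_{B_2}$ meets the current set $Y$ in its clasp arc with $\Delta_{A_2}$, extended by $\beta$.
- $\Delta_Z$ then meets $Y$ in $\zeta$, extended by its clasp arcs with $\Delta_{B_1}$ and $\Delta_{B_2}$.
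- $\Delta_Q$, and after it $\Delta_O$, meets $Y$ in a single clasp arc.

The four points on $H$ are present throughout. Absorbing $O$ adds four more, because $H$ pierces $\Delta_O$ twice.

| absorbed | components met | weighted count |
|---|---|---|
| $B_2$ | $B_2,Z,H$ | $6+6+4=16$ |
| $Z$ | $Z,Q,H$ | $6+6+4=16$ |
| $Q$ | $Q,O,H$ | $6+8+4=18$ |
| $O$ | $O,H$ | $8+8=16$ |

*Step 5.* Now $Y$ is all of $K$ except two short strips of $\Delta_H$, one on each side of $\rho$. So $U(K)$ is obtained from the ball $U(Y)$ by attaching two $1$-handles, each containing two parallel arcs of $H$.

The handles lie on the two edges of $\Theta$ that form $\Gamma$. Since $\Theta$ is planar, its two faces adjacent to the chord give disjoint discs in the complement of $U(K)$. Each disc runs once over one handle and misses the other. Push the sphere across these discs, together with their handles. This removes the remaining eight intersection points and creates no new ones. The final ball contains the link. ∎

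## 5 Systems of intervals

The following notion serves both for the trunk and for the Riemannian estimates.

**Definition 4.** Let $f$ be a height function. A *system of intervals* for $f$ and a link assigns to every strand $x$ a non-empty compact interval $I(x)\subset\mathbb R$ such that the following holds for every regular value $t$.

1. If $t$ lies above $I(x)$, then $f<t$ on some parallel of $x$.
2. If $t$ lies below $I(x)$, then $f>t$ on some parallel of $x$.

For example, $I(x)=f(x)$ is such a system. We shall use that pairwise intersecting intervals have a common point.

**Lemma 4.** *Let $f$ be spherical, and take a system of intervals for $f$ and the link $L$ of Construction 2.*

(a) *The intervals of two strands with non-zero linking number intersect.*

(b) *The union of the six intervals of a necklace is an interval, and it meets the interval of every strand of $O$.*

*Proof.* If $F$ is a disjoint union of spheres in $S^3$, then any two components of $S^3\setminus F$ are separated by one of the spheres. In particular, two linked curves that miss $F$ lie in the same component of $S^3\setminus F$.

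If $I(x)$ and $I(x')$ are disjoint, choose a regular value $t$ between them. Then $x$ and $x'$ have parallels in different components of $S^3\setminus f^{-1}(t)$, so their linking number is zero. This proves (a).

By (a), the union $J$ of the intervals of a necklace is an interval. Suppose that it misses $I(o)$ for a strand $o$ of $O$, and choose a regular value $t$ between them. The six strands of the necklace have parallels on one side of $f^{-1}(t)$, and $o$ has a parallel on the other side. Consecutive parallels in the necklace are linked, so all six lie in one component of $S^3\setminus f^{-1}(t)$. One sphere of the level therefore separates them from the parallel of $o$. This contradicts Lemma 3. ∎

**Proposition 2.** *Let $f$ be spherical. In every system of intervals for $f$ and $L$, some real number lies in at least ten intervals.*

*Proof.* We only use the properties (a) and (b). They are unchanged if we reflect $\mathbb R$ or exchange the indices $1$ and $2$.

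Let $h$ be the single strand of $H$. For $i=1,2$ and $k=1,2,3$, denote the strands of $A_i,B_i,Z,Q$ by $a_{ik},b_{ik},z_k,q_k$. The six strands of $A_i\cup B_i$ are pairwise linked, so their intervals have a common point $t_i$. In the same way, the seven intervals of $Q\cup O$ intersect in a non-empty compact interval $T$.

Suppose first that some $t\in T$ lies between $t_1$ and $t_2$, endpoints included. For each $k$, the set $I(b_{1k})\cup I(z_k)\cup I(b_{2k})$ is an interval containing $t_1$ and $t_2$, so it contains $t$. This gives three intervals in addition to the seven of $Q\cup O$, and we are done.

Otherwise we may assume by symmetry that
$$t_1\le t_2<t_3,\qquad\text{where } t_3=\min T.$$
For each $k$, the set $I(b_{1k})\cup I(z_k)\cup I(q_k)$ is an interval containing $t_1$ and $t_3$, so it contains $t_2$. Together with the six intervals of $A_2\cup B_2$, this gives nine intervals containing $t_2$. There are three cases.

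1. The interval $I(h)$ contains $t_2$. Then it is a tenth.
2. The interval $I(h)$ lies above $t_2$. The interval $I(a_{11})$ contains $t_1$ and meets $I(h)$. So it contains $t_2$ and is a tenth.
3. The interval $I(h)$ lies below $t_2$. The number $t_3$ is the left endpoint of $I(x)$ for some strand $x$ of $Q\cup O$. Let $J_k$ be the union of the intervals of the necklace $h,a_{1k},b_{1k},z_k,b_{2k},a_{2k}$. It meets $I(x)$: by (a), applied to $z_k$, if $x$ is in $Q$, and by (b) if $x$ is in $O$. Since $J_k$ is an interval containing $t_2$, it contains $t_3$. But $t_3\notin I(h)$, and the three necklaces have only $h$ in common. Thus $t_3$ lies in three intervals in addition to the seven of $Q\cup O$. ∎

**Proof of Theorem 3.** We have $\tau_0(L)\le18$ by Proposition 1. A Morse position of $L$ is given by a Morse function $f$ on $S^3$ with two critical points, such that $f|_L$ is a Morse function with distinct critical values. By Proposition 2, ten of the intervals $f(x)$ have a common point. Their endpoints are distinct, so they have a common open subinterval. A generic level in this subinterval meets each of the ten strands at least twice. Hence $\operatorname{trunk}(L)\ge20$. ∎

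## 6 Proof of Theorems 1 and 2

The next statement turns intersection numbers into areas. It is proved in Section 7.

**Proposition 3.** *Let $L$ be any link in $S^3$, let $\gamma\in\{0,1\}$, $0<\varepsilon\le1$ and $A>0$. There is a smooth metric $g$ on $S^3$ with the following properties.*

1. *$W_\gamma(g)\le\tau_\gamma(L)+\varepsilon$.*
2. *Let $f$ be a height function whose regular levels have area at most $A$. Then there is a system of intervals for $f$ and $L$ such that, if some number lies in $m$ of the intervals, then $f$ has a regular level of area at least $(2-\varepsilon)m$.*

**Proof of Theorem 1.** Apply Proposition 3 to the link of Construction 2, with $\gamma=0$ and $A=20$. By Proposition 1, $W_0(g)\le18+\varepsilon$.

Let $f$ be a spherical height function. Either it has a regular level of area greater than $20$, or Propositions 2 and 3 give a regular level of area at least $20-10\varepsilon$. It remains to choose $\varepsilon$ so small that $20-10\varepsilon>c\,(18+\varepsilon)$. ∎

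For Theorem 2 we use a different link. A general sweepout can use the handle of a torus many times, whereas a foliation uses it up. Let $E_n$ consist of $n$ fibres of the Hopf fibration lying on distinct tori $F^1_t$. Any two of its strands have linking number $\pm1$.

**Lemma 5.** *If $L$ is a split union of finitely many copies of $E_n$, then $\tau_1(L)\le2$.*

*Proof.* Perturb $E_n$ so that the function $x_1^2+x_2^2-x_3^2-x_4^2$ has one non-degenerate maximum and one non-degenerate minimum on each strand, and so that different strands have disjoint ranges. Then every torus $F^1_t$ meets $E_n$ in at most two points.

We move both the link and the torus, and the torus will always be one of the $F^1_t$. Write $C_\pm$ for the circles $F^1_{\pm1}$. Initially the copies of $E_n$ lie in tiny balls centred at distinct points of $C_+$, and $t$ is close to $-1$. We transfer the copies one after another by the following four steps.

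1. Move the copy from its ball to the position $E_n$. In general position it avoids the centres of the other balls, and it crosses $C_-$ finitely often, at one point at a time and without tangency.
2. Increase $t$ to a value close to $1$.
3. Move the copy into a new tiny ball centred on $C_-$. It avoids the other centres, and it crosses $C_+$ in the same manner.
4. Decrease $t$ to a value close to $-1$.

Choose the isotopies in (1) and (3) first. Then choose the extreme values of $t$ so close to $\pm1$ that the thin torus meets the moving copy in at most two points. Finally, shrink the balls of the waiting copies so that they miss the torus and the moving copy.

The torus then meets the link in at most two points at all times. Initially the whole link lies on the side of $C_+$, and finally it lies on the side of $C_-$. ∎

**Proof of Theorem 2.** Choose an integer $n>3c$, and let $L$ be the split union of $p+1$ copies of $E_n$. Apply Proposition 3 with $\gamma=1$, $\varepsilon=1$ and $A=n$. By Lemma 5, $W_1(g)\le3$.

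Let $f$ be a function as in the theorem, and suppose that all its regular levels have area less than $n$. In the system of intervals given by Proposition 3, no number lies in $n$ intervals. So each copy of $E_n$ has two strands with disjoint intervals. For the $i$-th copy, choose a regular value $t_i$ between these intervals. We obtain parallels $c_i$ and $d_i$ of the two strands with
$$f<t_i\ \text{ on } c_i,\qquad f>t_i\ \text{ on } d_i,\qquad \operatorname{lk}(c_i,d_j)=\pm\delta_{ij}.$$
Number the copies so that $t_1\le\dots\le t_{p+1}$, and put $V_i=\{f<t_i\}$.

There are $1$-cycles $e_1,\dots,e_r$ with $r\le p$ such that, for each $i$, those lying in $V_i$ span $H_1(V_i;\mathbb Q)$. For a Heegaard foliation, take a basis of cycles in the lower spine. For a Morse function, choose them successively for $V_1,V_2,\dots$; each critical point of index one requires at most one new cycle, and the other critical points require none.

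Write $c_i=\sum_l\alpha_{il}e_l$ in $H_1(V_i;\mathbb Q)$, with $\alpha_{il}=0$ unless $e_l\subset V_i$. Put $\beta_{lj}=\operatorname{lk}(e_l,d_j)$ if $e_l\subset V_j$, and $\beta_{lj}=0$ otherwise. For $j\ge i$ the curve $d_j$ misses $V_i$, and therefore
$$\sum_l\alpha_{il}\beta_{lj}=\operatorname{lk}(c_i,d_j)=\pm\delta_{ij}.$$
Thus the product of the matrices $(\alpha_{il})$ and $(\beta_{lj})$ is triangular of size $p+1$, with diagonal entries $\pm1$. Its rank is at most $r\le p$, a contradiction. Hence some regular level has area at least $n>c\,W_1(g)$. ∎

## 7 Proof of Proposition 3

Put $k=\tau_\gamma(L)$, and fix a sweepout $F_t$ realizing this number. Fix a metric $g_0$ on $S^3$ that equals $|dy|^2+d\theta^2$ near each strand.

We use the relative isoperimetric inequality in the following form. There is $c_0>0$ such that, in a flat disc of area one, any system of curves separating two sets of area at least $\eta$ has length at least $c_0\sqrt\eta$. Put $\eta=\varepsilon/8$, and choose $\Lambda$ with
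$$c_0\Lambda\sqrt\eta>A.$$

Choose $\sigma\in(0,1)$ with $(1+\sigma)^2k<k+\varepsilon$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[1+\sigma,\infty)$. For small $\delta>0$ define
$$g_\delta=\delta^2g_0+\chi(|y|/\delta)\left(\frac{|dy|^2}{\pi\delta^2}+\Lambda^2d\theta^2\right),$$
where the second term is added near every strand. The proposition follows from the next two lemmas.

**Lemma 6.** *For small $\delta$, every $F_t$ has $g_\delta$-area at most $k+\varepsilon$.*

*Proof.* Let $N_\delta$ be the union of the tubes $\{|y|\le(1+\sigma)\delta\}$. The $g_0$-areas of the $F_t$ are bounded, so the $g_\delta$-area of $F_t\setminus N_\delta$ is $O(\delta^2)$. The ends of the sweepout miss $L$. So for small $\delta$ only parameters $t$ in a fixed compact subinterval of $(-1,1)$ contribute to the area in $N_\delta$.

We first show that
$$\operatorname{area}_{g_0}(F_t\cap N_\delta)=o(\delta)\quad\text{uniformly in }t.\tag{1}$$
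Let $\ell_\delta(t)$ be the length of the set of points of $L$ at $g_0$-distance at most $3\delta$ from $F_t$. This function is upper semicontinuous in $t$. It decreases to $0$ as $\delta\to0$, because $F_t\cap L$ is finite. By Dini's theorem the convergence is uniform.

Cut $N_\delta$ into cylinders whose $\theta$-lengths lie between $\delta/2$ and $\delta$. If $F_t$ meets a cylinder, then the whole axis of the cylinder lies within $3\delta$ of $F_t$. So $F_t$ meets at most $2\ell_\delta(t)/\delta$ cylinders. The $F_t$ form a compact family of embedded surfaces, so their area in one cylinder is $O(\delta^2)$, uniformly. This proves (1).

On $N_\delta$ we have $g_\delta\le a^2|dy|^2+b^2d\theta^2$, where
$$a^2=\frac1{\pi\delta^2}+\delta^2,\qquad b^2=\Lambda^2+\delta^2.$$
The area element that this metric induces on a surface is at most $a^2|dy_1\wedge dy_2|+ab\,dA_{g_0}$. By the area formula,
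$$\operatorname{area}_{g_\delta}(F_t\cap N_\delta)\le a^2\int_{|y|\le(1+\sigma)\delta}\ \sum_x\#(F_t\cap x^y)\,dy+ab\,\operatorname{area}_{g_0}(F_t\cap N_\delta).$$
By Lemma 1 the integrand is at most $k$ when $\delta$ is small. So the first term is at most $(1+\pi\delta^4)(1+\sigma)^2k$. The second term tends to $0$ uniformly, by (1) and since $ab=O(1/\delta)$. The lemma follows from the choice of $\sigma$. ∎

**Lemma 7.** *The metric $g_\delta$ has property 2 of Proposition 3.*

*Proof.* Let $f$ be a height function whose regular levels have area at most $A$. For a strand $x$, consider the tube $T_x=\{|y|\le\delta\}$. On $T_x$, the metric $g_\delta$ dominates the product of a flat disc $D$ of area one and a circle of length $\Lambda$. We estimate areas from below in this product metric. Define
$$u_x(t)=\operatorname{area}\{y\in D: f<t\text{ on }x^y\},\qquad v_x(t)=\operatorname{area}\{y\in D: f>t\text{ on }x^y\}.$$
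The function $u_x$ is non-decreasing from $0$ to $1$, and $v_x$ is non-increasing from $1$ to $0$.

Both functions are continuous. Indeed, suppose that the maximum or the minimum of $f$ on $x^y$ equals $t$. Then $x^y$ meets the singular set $C$ of $f$, or it is tangent to the smooth surface $f^{-1}(t)\setminus C$. The first alternative holds for a null set of $y$, since $C$ is a finite union of points and arcs. So does the second, by Sard's theorem applied to the projection of this surface to $D$.

Let $t$ be a regular value. If $y$ is counted neither in $u_x(t)$ nor in $v_x(t)$, then $x^y$ meets $f^{-1}(t)$. For almost all such $y$ the intersection is transversal, and so has at least two points. Projecting to $D$ gives
$$\operatorname{area}\bigl(f^{-1}(t)\cap T_x\bigr)\ge2\bigl(1-u_x(t)-v_x(t)\bigr).\tag{2}$$

Next suppose that both $u_x(t)$ and $v_x(t)$ exceed $\eta$. Then in every cross-section $D\times\{\theta\}$ the level $f^{-1}(t)$ separates two sets of area greater than $\eta$. For almost every $\theta$ it meets the cross-section in a system of curves, which has length at least $c_0\sqrt\eta$. By the coarea formula the level has area at least $c_0\Lambda\sqrt\eta>A$. This is impossible.

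The sets $\{u_x>\eta\}$ and $\{v_x>\eta\}$ are open half-lines, directed upwards and downwards. We have just seen that they have no regular value in common. Regular values are dense, so the half-lines are disjoint. Hence
$$I(x)=\{t: u_x(t)\le\eta,\ v_x(t)\le\eta\}$$
is a non-empty compact interval. Above it $u_x$ is positive, and below it $v_x$ is positive. So the $I(x)$ form a system of intervals.

Finally, let $t$ lie in $m$ of these intervals. By continuity there is a regular value $s$ near $t$ with $u_x(s),v_x(s)<2\eta$ for all $m$ strands. The tubes are disjoint, so (2) gives
$$\operatorname{area}f^{-1}(s)\ge2m(1-4\eta)=(2-\varepsilon)m.$$
This proves the lemma, and with it Proposition 3. ∎
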